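\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\wH}{\widetilde{\mathcal{H}}}
\newcommand{\w}{\widetilde}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Commuting Hamiltonians for six vertex limit shapes]
{Commuting Hamiltonians for Limit Shapes of the Inhomogeneous Six Vertex Model: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Keating, Reshetikhin and Sridhar that the
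Hamiltonians for limit shapes of the inhomogeneous six vertex model on a cylinder
Poisson commute. A single first variation formula, applied twice, shows that the density
of the Poisson bracket is the derivative of an explicit function.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a cylinder, the limit shape equations of the six vertex model form a Hamiltonian system
whose Hamiltonian density is the semigrand canonical free energy. For the homogeneous model,
Reshetikhin and Sridhar \cite{RS} showed that the Hamiltonians with different spectral
parameters Poisson commute. Keating, Reshetikhin and Sridhar \cite{KRS} proved that this
remains true when the spectral parameter is shifted by a smooth function of the column.
Building on work that includes \cite{NK}, they differentiate the resolvent of the Bethe
integral equation in the endpoints of the contour and derive a relation between two dressed
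charges. They then compute five second derivatives of the free energy and substitute them into
three bilinear identities.

The proof given here needs no resolvent identities and no formulas for second derivatives.
It rests on Lemma \ref{lem:var}, which gives the first variation of a bilinear pairing
$\langle f,g\rangle$ of functions on the Bethe contour. When $g$ is the bare momentum, the lemma
gives the first derivatives of the free energy. When $f$ and $g$ are the one-particle terms
of two free energies, it gives a primitive for the density of the Poisson bracket.
The result is Theorem \ref{thm:main}, which contains both the commutativity and the three
identities, that is, Theorems 4.1 and 4.3 of \cite{KRS}. As in that paper, the Bethe ansatz
description of the free energy is the starting point and is not proved. We list the
assumptions in section \ref{sec:assume} and use none of the lemmas of \cite{KRS}.

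Several ingredients are known. Dressing and its symmetry are standard in the Bethe ansatz
\cite{KBI}, and our formula \eqref{eq:first} is equivalent to \cite[Proposition 3.8]{KRS}.
The pairing is the analogue, on a complex contour, of the current in generalized hydrodynamics
\cite{CDY,BCDF}, and this is what suggested it as a primitive. The endpoints of the Fermi sea
serve as fluid variables in \cite{DDKY}. Charges of generalized hydrodynamics are shown to be in
involution in \cite{BCD}, for a different bracket defined on quasiparticle densities.
At the ice point, Bufetov and Obukhov \cite{BO} have justified the Bethe ansatz description in
a range of densities and fields, and obtained related first order formulas from the resolvent.
Our contribution is the direct passage from the first variation to the canonical bracket.

Section \ref{sec:thlim} defines the free energy. Section \ref{sec:dens} proves the variation
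formula, and section \ref{sec:ham} deduces the theorem from it. Section \ref{sec:concl} records
the resulting local conservation laws.

\section{The six vertex model in the thermodynamic limit}\label{sec:thlim}

\subsection{The Bethe contour}
As in \cite{KRS}, we take $\Delta=-\cosh\eta<-1$ and the weights $\sinh(\eta-u)$, $\sinh u$,
$\sinh\eta$, where $0<u<\eta$. Let $q$ be the density of paths and $H$ the horizontal field.
Define $p$ and $\Theta$ by
\[
e^{ip(\alpha)}=\frac{\sinh(\frac\eta2+i\alpha)}{\sinh(\frac\eta2-i\alpha)},\qquad
e^{i\Theta(\alpha)}=\frac{\sinh(\eta+i\alpha)}{\sinh(\eta-i\alpha)}.
\]
The Bethe roots of the ground state fill an arc $C=\{\alpha(s):|s|\le q/2\}$, which is
determined by the condition $t(\alpha(s))=s$ on the counting function
\begin{equation}\label{eq:bethe}
2\pi t(\alpha)=p(\alpha)+2iH-\int_C\Theta(\alpha-\beta)\rho(\beta)\,d\beta,\qquad \rho=t'.
\end{equation}
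Thus $\rho\,d\alpha=ds$ on $C$. The branch of $\Theta(\alpha-\beta)$ on $C\times C$ is the one
vanishing on the diagonal, so it is antisymmetric in $\alpha$ and $\beta$.

\subsection{The free energy}
Put $l_+(u)=\log\sinh(\eta-u)$, $l_-(u)=\log\sinh u$ and
\[
e^{\psi_+(\alpha)}=\frac{\sinh(\frac\eta2-i\alpha)}{\sinh(\frac\eta2+i\alpha)},\qquad
e^{\psi_-(\alpha)}=-\frac{\sinh(\frac{3\eta}2+i\alpha)}{\sinh(\frac\eta2+i\alpha)}.
\]
The semigrand canonical free energy is $\H=\max(\H^+,\H^-)$, where
\begin{equation}\label{eq:free}
\H^\pm(q,H;u)=\pm H+l_\pm(u)+\Re\int_C\psi_\pm(\alpha+iu)\rho(\alpha)\,d\alpha .
\end{equation}

\subsection{Standing assumptions}\label{sec:assume}
We work on an open set $\D\subset(0,1)\times\R$ of pairs $(q,H)$ on which the following hold.
\begin{itemize}
\item[(A1)] The function $\alpha(s)$ is smooth in $(s,q,H)$, injective in $s$, and satisfies
$\alpha(-s)=-\overline{\alpha(s)}$. The functions $p(\alpha)$ and $\Theta(\alpha-\beta)$ have no
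singularities for $\alpha,\beta\in C$.
\item[(A2)] The operator
$\varphi\mapsto\varphi+\frac1{2\pi}\int_C\Theta'(\,\cdot-\beta)\varphi(\beta)\,d\beta$
is invertible on continuous functions on $C$.
\item[(A3)] The function $\H$ is smooth on $\D\times(0,\eta)$.
\end{itemize}
This is the setting of \cite{KRS}. There (A1) is the description of the ground state in
section 2, (A2) is the existence of the resolvent used throughout section 3, and (A3) is the
restriction to the disordered region mentioned in section 5.

Call $(q,H,u)$ \emph{regular} if, for one of the two signs, $\H=\H^\pm$ near this point and
$C+iu$ avoids the singularities of $\psi_\pm$. Regular points form a dense open set. Indeed,
$\Re\alpha(s)$ is real analytic and nonconstant, so $C$ meets the lines $\Re\alpha\in\pi\ZZ$,
which carry the singularities, in finitely many points. Hence $C+iu$ avoids the singularities
on a dense open set. There $\H^\pm$ are continuous, and the maximum of two continuous functions
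agrees locally with one of them on a dense open set.

Near a regular point we add to $\psi_\pm$ the multiple of $i\pi$ that makes it real at the purely
imaginary point $\alpha(0)+iu$. By the reflection symmetry of $C$ the integral in
\eqref{eq:free} is then real, and the symbol $\Re$ can be dropped.

\section{The first variation of density integrals}\label{sec:dens}

\subsection{Dressing}
We absorb an inhomogeneity $v\in\R$ into the contour. Let $\Gamma=C-iv$, with initial point $A$
and final point $B$, and let $\theta=\Theta/2\pi$. This section is local in the parameters
$(q,H,v)$. All functions of $\lambda$ are holomorphic in a fixed, thin, simply connected
neighborhood of $\Gamma$, and a prime denotes $\pa/\pa\lambda$.

The \emph{dressing} $\hat f$ of a function $f$ is the solution of
\begin{equation}\label{eq:dress}
\hat f(\lambda)+\int_\Gamma\theta(\lambda-\mu)\hat f'(\mu)\,d\mu=f(\lambda).
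\end{equation}
By (A2), the $\lambda$-derivative of this equation has a unique solution $\hat f'$ on $\Gamma$.
It is smooth in the parameters, as one sees by parametrizing $\Gamma$ by a fixed interval.
Equation \eqref{eq:dress} then defines $\hat f$ in the whole neighborhood. We write
$\hat f_A=\hat f(A)$ and $\hat f_B=\hat f(B)$, which are functions of the parameters alone, and
we set
\[
\langle f,g\rangle=\int_\Gamma f(\lambda)\,\hat g'(\lambda)\,d\lambda .
\]

\subsection{The variation formula}
Let $d$ be the differential in $(q,H,v)$.

\begin{lem}\label{lem:var}
Suppose that $f$ does not depend on the parameters and that $g$ depends on them smoothly. Then
\begin{equation}\label{eq:var}
d\langle f,g\rangle=\hat f_B\,d\hat g_B-\hat f_A\,d\hat g_A-\int_\Gamma (dg)\,\hat f'\,d\lambda ,
\end{equation}
where $dg$ is taken at fixed $\lambda$.
\end{lem}

\begin{proof}
Write $\gamma=\hat g$, $a=\hat g_A$, $b=\hat g_B$. A dot denotes the derivative in one of the
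parameters, taken at fixed $\lambda$ for functions of $\lambda$. Consider the linear functional
\[
\LL(\varphi)=\varphi(B)\,\dot b-\varphi(A)\,\dot a-\int_\Gamma\varphi'\,\dot\gamma\,d\lambda .
\]
If $\varphi$ does not depend on the parameters, then $\LL(\varphi)$ is the derivative of
\[
\langle\varphi,g\rangle=\varphi(B)\,b-\varphi(A)\,a-\int_A^B\varphi'\gamma\,d\lambda ,
\]
because the terms with $\dot A$ and $\dot B$ cancel. So we have to compute $\LL(f)$.

The dressing equation for $g$ reads $\gamma(\mu)+\langle\theta(\mu-\cdot\,),g\rangle=g(\mu)$.
Differentiating it gives
\[
\LL\big(\theta(\mu-\cdot\,)\big)=\dot g(\mu)-\dot\gamma(\mu).
\]
Since $\theta$ is antisymmetric, the dressing equation for $f$ reads
$f=\hat f-\int_\Gamma\theta(\mu-\cdot\,)\hat f'(\mu)\,d\mu$. Applying $\LL$ to it gives
\[
\LL(f)=\LL(\hat f)-\int_\Gamma(\dot g-\dot\gamma)\hat f'\,d\mu
=\hat f_B\,\dot b-\hat f_A\,\dot a-\int_\Gamma\dot g\,\hat f'\,d\mu. \qedhere
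\]
\end{proof}

\subsection{An exact one-form}

\begin{prop}\label{prop:exact}
Let $f$ and $g$ be independent of the parameters, and put
\[
F(q,H,v)=\int_C f(\alpha-iv)\rho(\alpha)\,d\alpha,\qquad
G(q,H,v)=\int_C g(\alpha-iv)\rho(\alpha)\,d\alpha .
\]
Then, with the subscripts $q$ and $H$ denoting partial derivatives,
\begin{equation}\label{eq:exact}
F_q\,dG_H+F_H\,dG_q=\frac1{\pi i}\,d\langle f,g\rangle .
\end{equation}
\end{prop}

\begin{proof}
Let $k(\lambda)=p(\lambda+iv)/2\pi$. The Bethe equation \eqref{eq:bethe} says that
$\hat k(\lambda)=t(\lambda+iv)+H/\pi i$. Therefore
\[
F=\langle f,k\rangle,\qquad \hat k_B=\frac q2+\frac H{\pi i},\qquad
\hat k_A=-\frac q2+\frac H{\pi i}.
\]
As $k$ does not depend on $q$ or $H$, Lemma \ref{lem:var} for the pair $(f,k)$ gives
\begin{equation}\label{eq:first}
F_q=\frac{\hat f_B+\hat f_A}2,\qquad F_H=\frac{\hat f_B-\hat f_A}{\pi i},
\end{equation}
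and likewise for $G$. In the left side of \eqref{eq:exact} the mixed terms cancel, leaving
\[
\frac1{\pi i}\big(\hat f_B\,d\hat g_B-\hat f_A\,d\hat g_A\big).
\]
By Lemma \ref{lem:var} for the pair $(f,g)$, this is the right side of \eqref{eq:exact}.
\end{proof}

\section{Limit shapes and their conserved quantities}\label{sec:ham}

\subsection{The Hamiltonians}
Let the inhomogeneity $v(x)$ be any smooth real function on the circle $\R/L\ZZ$. A point of
the phase space is a smooth height function $h(x)$, with fixed monodromy around the circle,
together with a smooth periodic momentum $H(x)$, such that $(\pa_xh,H)$ takes values in $\D$.
(The momentum is denoted by $\pi(x)$ in \cite{KRS}.) The Poisson bracket is
\[
\{P,Q\}=\int_0^L\Big(\frac{\delta P}{\delta h}\frac{\delta Q}{\delta H}
-\frac{\delta P}{\delta H}\frac{\delta Q}{\delta h}\Big)dx .
\]
Call $u$ \emph{admissible} if $0<u-v(x)<\eta$ for all $x$. For such $u$ the Hamiltonian is
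\[
I_u(h,H)=\int_0^L\H\big(\pa_xh(x),H(x);u-v(x)\big)\,dx .
\]
Its Hamilton equations, $\pa_yh=\H_H$ and $\pa_yH=\pa_x\H_q$, are the limit shape equations
studied in \cite{KRS}.

\subsection{Poisson commutativity}

\begin{thm}\label{thm:main}
Assume \textup{(A1)--(A3)}.
\begin{itemize}
\item[(a)] Let $u,w\in(0,\eta)$, $\H=\H(q,H;u)$ and $\wH=\H(q,H;w)$. Let the indices $1,2,3$
denote derivatives in $H$, in $q$ and in the spectral parameter. Then on $\D$
\begin{equation}\label{eq:ident}
\begin{aligned}
\H_{11}\wH_{22}-\H_{22}\wH_{11}&=0,\\
\H_{11}\wH_{23}+\H_{12}\wH_{13}-\H_{13}\wH_{12}-\H_{23}\wH_{11}&=0,\\
\H_{12}\wH_{23}+\H_{22}\wH_{13}-\H_{13}\wH_{22}-\H_{23}\wH_{12}&=0.
\end{aligned}
\end{equation}
\item[(b)] For every smooth inhomogeneity $v(x)$ and all admissible $u$ and $w$,
\[
\{I_u,I_w\}=0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
Both claims are antisymmetric in $u$ and $w$, so we may assume $0<u-w<\eta$. On the set
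$X=\D\times(u-\eta,w)$, with coordinates $(q,H,v)$, put
\[
\H=\H(q,H;u-v),\qquad \wH=\H(q,H;w-v),\qquad \omega=\H_q\,d\wH_H+\H_H\,d\wH_q .
\]
We have $\delta I_u/\delta h=-\pa_x\H_q$ and $\delta I_u/\delta H=\H_H$. One integration by
parts therefore gives
\begin{equation}\label{eq:loop}
\{I_u,I_w\}=\oint\omega ,
\end{equation}
where the integral is over the loop $x\mapsto(\pa_xh(x),H(x),v(x))$ in $X$.

\emph{The form $\omega$ is closed.} For a dense set of points of $X$, both $(q,H,u-v)$ and
$(q,H,w-v)$ are regular. Near such a point there are signs $\epsilon$ and $\w\epsilon$ with
\[
\H=\epsilon H+l_\epsilon(u-v)+F,\qquad \wH=\w\epsilon H+l_{\w\epsilon}(w-v)+G .
\]
Here $F$ and $G$ are the integrals of Proposition \ref{prop:exact} for the functions
$f(\lambda)=\psi_\epsilon(\lambda+iu)$ and $g(\lambda)=\psi_{\w\epsilon}(\lambda+iw)$, which do
not depend on $(q,H,v)$. That proposition gives
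\begin{equation}\label{eq:prim}
\omega=d\Big(\epsilon\,G_q+\frac1{\pi i}\langle f,g\rangle\Big).
\end{equation}
By continuity,
\[
d\omega=d\H_q\wedge d\wH_H+d\H_H\wedge d\wH_q=0
\]
on all of $X$. Since $\pa_v=-\pa_3$, the coefficients of $dH\wedge dq$, $dv\wedge dH$ and
$dv\wedge dq$ in this form are the three left sides of \eqref{eq:ident}. Taking $v=0$ proves (a).
If $\D$ is simply connected, (b) also follows, by \eqref{eq:loop}.

\emph{The form $\omega$ has no periods, for any $\D$.} As $\omega$ is closed, we may replace
$v(x)$ in \eqref{eq:loop} by the constant $w-r$, for any small $r>0$, without changing the
integral. Let $r\to0$, with $(q,H)$ in a compact neighborhood of the loop. By (A1), $C$ avoids
the zeros of $\sinh(\frac\eta2\pm i\alpha)$. Hence $\H^+(q,H;r)$ is smooth up to $r=0$, and
$\Re\psi_-(\alpha+ir)$ stays bounded above on $C$. Since $l_-(r)\to-\infty$, we have
$\wH=\H^+(q,H;r)$ for small $r$.

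Integrating \eqref{eq:bethe} against $\rho\,d\alpha=ds$ and using the antisymmetry of $\Theta$
gives $\int_Cp\rho\,d\alpha=-2iqH$. As $e^{\psi_+}=e^{-ip}$, it follows that
\[
\H^+(q,H;0)=(1-2q)H+\log\sinh\eta .
\]
So along the loop $\omega$ converges uniformly to
\[
-2\H_q\,dq-2\H_H\,dH=-2\,d\H(q,H;u-w),
\]
whose integral is zero. This proves (b).
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The theorem also covers inhomogeneity along the cylinder. If the Hamiltonian at time $y$ is
$I_{u(y)}$, then $\frac{d}{dy}I_w=\{I_w,I_{u(y)}\}=0$ for every admissible $w$.

The proof identifies the fluxes as well. Along the flow of $I_u$ we have
$\pa_y\wH=\wH_q\,\pa_x\H_H+\wH_H\,\pa_x\H_q$. At regular points, formula \eqref{eq:prim} with
$u$ and $w$ exchanged turns this into the local conservation law
\[
\pa_y\wH=\pa_x\Big(\w\epsilon\,\H_q+\frac1{\pi i}\int_\Gamma g\,\hat f'\,d\lambda\Big).
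\]
The last integral has the form of the current in \cite{CDY,BCDF}.

Finally, section \ref{sec:dens} uses no property of $p$, $\Theta$ or $\psi_\pm$ other than
holomorphy, the antisymmetry of $\Theta$, and (A2). Proposition \ref{prop:exact} therefore
holds for any value of $\Delta$ at which the ground state is described by a smooth family of
arcs satisfying \eqref{eq:bethe} and (A2).

\end{document}
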